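\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\LCS}{LCS}

\title{A short proof of the Bukh--Dong theorem\\ on longest common subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Dong proved that the longest common subsequence of two random words of lengths $n$ and $(1-\veps)kn$ over $k$ symbols misses a $\Theta(\veps^2)$ fraction of the first word, uniformly in~$k$. We give a short elementary proof, which places this fraction between $\veps^2/4$ and $3\veps^2$. We also reprove their sharper estimate for large $k$. Together, these bounds show that $1/4$ is the correct constant as $k\to\infty$, as they conjectured.
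\end{abstract}

\section{Introduction}
\paragraph{Background.}
Let $\LCS(w,w')$ be the largest length of a word that can be obtained from each of the words $w$ and $w'$ by deleting symbols. The notation $w\sim[k]^n$ means that $w$ consists of $n$ independent uniform symbols from $[k]=\{1,\dotsc,k\}$. We allow $n=\infty$, and different words sampled in this way are independent. The symbols of $w$ are $w[0],w[1],\dotsc$, and $w_{<m}$ is the word formed by the first $m$ of them. Non-integer lengths are rounded down.

Chv\'atal and Sankoff \cite{CS} showed that, for $w,w'\sim[k]^n$, the ratio $\E\LCS(w,w')/n$ tends to a limit~$\gamma_k$. Numerical bounds on these limits appear in \cite{Lueker,Heineman}, and Kiwi, Loebl and Matou\v{s}ek \cite{KLM} proved that $\gamma_k\sqrt{k}\to2$.

Bukh and Dong \cite{BD} studied the case where one word is nearly long enough to contain the other. Greedy matching uses $k$ symbols of $w'$ per symbol of $w$ on average, so the relevant constant is
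\[
 \gamma_{k,\veps}\eqdef\lim_{n\to\infty}\frac1n\E\LCS(w,w'),\qquad\text{where } w\sim[k]^n,\ w'\sim[k]^{(1-\veps)kn}.
\]
The limit exists by superadditivity. Their main theorem \cite[Theorem~1]{BD} states that $1-8\veps^2\le\gamma_{k,\veps}\le1-\veps^2/72$ for all $k\ge2$ and $0<\veps<1/60$.

\paragraph{Results.}
We give a short proof of that theorem, with better constants and a wider range of~$\veps$.

\begin{theorem}\label{thm:main}
If $k\ge2$ and $0<\veps<1/9$, then
\[
 1-3\veps^2\le\gamma_{k,\veps}\le1-\veps^2/4.
\]
\end{theorem}

The method also yields the second result of Bukh and Dong \cite[Theorem~2]{BD}, which is the case $\veps\le c/(k\log k)$ of the following.

\begin{theorem}\label{thm:large}
There is an absolute constant $C$ such that, if $k\ge2$ and $0<\veps<1/9$, then
\[
 \gamma_{k,\veps}\ge1-\tfrac14\veps^2\bigl(1+Ck^{-2/13}+C\veps\bigr).
\]
\end{theorem}

Bukh and Dong expected $(1-\gamma_{k,\veps})/\veps^2$ to have a limit $\gamma_k'$ as $\veps\to0$, and conjectured that $\gamma_k'\to1/4$ as $k\to\infty$. By Theorems~\ref{thm:main} and~\ref{thm:large}, the lower and upper limits of this ratio both lie between $1/4$ and $1/4+O(k^{-2/13})$. This confirms the conjectured constant. We do not prove that $\gamma_k'$ exists.

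\paragraph{Rough proof strategy.}
The argument in \cite{BD}, which is the only earlier proof known to us, cuts $w'$ into blocks of fixed length. It estimates the gain from a given number of deletions in a block by comparing Markov chains with adversarial games. For the upper bound, it then applies Talagrand's inequality and a union bound over the ways to distribute the deletions. Our proof of Theorem~\ref{thm:main} replaces these steps by one potential function for each bound.

For the lower bound, we run two greedy matchings, one of which may delete an extra symbol. As observed in \cite[Section~6]{BD}, the gap between them behaves like a lazy reflected random walk, which keeps moving because the leader meets fresh symbols. We wait until the gap reaches $K$, and restart from the leader. A quadratic potential shows that the wait is $O(kK^2)$ steps on average. Taking $K$ of order $1/\veps$ gives the bound.

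The upper bound does not use the randomness of $w$ at all.

\begin{theorem}\label{thm:fixed}
Let $w\in[k]^n$ be any word, let $w'\sim[k]^N$, and let $0<q<1$. Then
\[
 \E\LCS(w,w')\le qn+\frac{1-q}{q}\cdot\frac Nk.
\]
\end{theorem}

To prove this, we put a unit toll on a random set of positions of $w$, and follow the most profitable prefix of $w$ as $w'$ is revealed. An injection shows that there are few positions at which the next symbol can raise the profit.

\paragraph{Connection to Hammersley's process.}
The tolls are modeled on the \emph{sources} in Hammersley's process for longest increasing subsequences; see Aldous and Diaconis \cite{AD} and Cator and Groeneboom \cite{CG}. Discrete versions were analyzed by Sepp\"al\"ainen \cite{Sep} and by Basdevant, Enriquez, Gerin and Gou\'er\'e \cite{BEGG}. Gerin \cite[Section~3]{Gerin} uses sources and sinks to get the analogue of Theorem~\ref{thm:fixed} when the matches form $n$ independent Poisson processes. These arguments rest on stationarity, which is derived from the independence of the matches. Matches between two words are dependent, and our injection takes the place of stationarity. The geometric variables and the convex duality in the proof of Theorem~\ref{thm:large} also come from this line of work. None of its results is needed below.

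\paragraph{Paper organization.}
Sections~\ref{sec:lower} and~\ref{sec:upper} contain the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:large} we reduce Theorem~\ref{thm:large} to an estimate for a single round of matching, which is proved in Section~\ref{sec:round}.

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}
Let $w,w'\sim[k]^\infty$, and put
\[
 N\eqdef\lfloor(1-\veps)kn\rfloor,\qquad K\eqdef\lceil1/(3\veps)\rceil,\qquad M\eqdef\lfloor\veps n/K\rfloor\le3\veps^2n.
\]

\paragraph{Two pointers.}
We keep two positions $x<y$ in $w$, starting from $(x,y)=(0,1)$. In each step we read the next symbol of $w'$, and each pointer that stands on a copy of that symbol advances by one. If this makes $x=y$, then $y$ is pushed forward by one. When $y-x$ reaches $K$, a \emph{round} ends, and we restart by replacing $(x,y)$ with $(y,y+1)$. After $M$ rounds we continue without restarts.

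Suppose $r$ restarts have been made. By induction on the steps, $w_{<x}$ becomes a subsequence of the part of $w'$ read so far after at most $r$ deletions, and $w_{<y}$ does so after at most $r+1$ deletions.

\begin{lemma}\label{lem:duration}
The durations of the rounds are independent and identically distributed, with mean at most $2kK^2$.
\end{lemma}
\begin{proof}
A round ends with a move of $y$, and at that moment none of $w[y],w[y+1],\dotsc$ has been compared with anything. So each round starts with fresh random words, and it suffices to bound the mean duration $\tau$ of the first round. Let $\Delta\eqdef y-x$ and
\[
 \Phi\eqdef\Delta(\Delta-1)+\one\bigl[w[x]\ne w[y]\bigr].
\]
Condition on $w[0],\dotsc,w[y]$ and on the symbols of $w'$ read so far. We claim that the next step increases $\Phi$ by at least $\frac1k(1-\frac1k)\ge\frac1{2k}$ in expectation. Note that whenever $y$ advances, it lands on a fresh uniform symbol, so the new value of the indicator has mean $1-\frac1k$.

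\emph{Case $w[x]=w[y]$.} With probability $1/k$ both pointers advance, and otherwise neither does. As $\Delta$ is unchanged, the expected increase is $\frac1k(1-\frac1k)$.

\emph{Case $w[x]\ne w[y]$.} With probability $1/k$ we read $w[y]$, and then $\Phi$ gains $2\Delta-\frac1k$ on average. With probability $1/k$ we read $w[x]$. Then the first term of $\Phi$ loses $2(\Delta-1)$, also when $\Delta=1$, and the indicator loses at most~$1$. Other symbols change nothing. The expected increase is therefore at least $\frac1k\bigl(2\Delta-\frac1k-2(\Delta-1)-1\bigr)=\frac1k(1-\frac1k)$.

Until the restart we have $0\le\Phi\le K^2$. Summing over the first $t$ steps gives $\frac1{2k}\E\min(\tau,t)\le K^2$, and we let $t\to\infty$.
\end{proof}

\paragraph{Putting the rounds together.}
Since $\veps<1/9$, we have
\[
 M\cdot2kK^2\le2K\veps kn\le(\tfrac23+2\veps)kn\qquad\text{and}\qquad\tfrac23+2\veps<1-\veps.
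\]
By the law of large numbers, with probability $1-o(1)$ all $M$ rounds end within $N$ steps. The restarts then advance $x$ by $KM=\veps n-O(1)$ in total. In addition, each step advances $x$ by a match with probability $1/k$, whatever the past. So, with probability $1-o(1)$, the matches contribute a further $(1-\veps)n-o(n)$, and $x\ge n-o(n)$ after $N$ steps. In that case
\[
 \LCS(w_{<n},w'_{<N})\ge\min(x,n)-M\ge\bigl(1-3\veps^2-o(1)\bigr)n.
\]
Hence $\gamma_{k,\veps}\ge1-3\veps^2$.\qed

\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}
Theorem~\ref{thm:fixed} with $q=\sqrt{1-\veps}\le1-\veps/2$ gives
\[
 \gamma_{k,\veps}\le q+(1-q)q=1-(1-q)^2\le1-\veps^2/4,
\]
so it remains to prove that theorem.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $R\subseteq\{0,\dotsc,n-1\}$ contain each position with probability $q$, independently of the other positions and of $w'$. Write $R_{<m}$ for the set of elements of $R$ smaller than~$m$. For a word $u$, define
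\[
 V(u,R)\eqdef\max_{0\le m\le n}\bigl(\LCS(w_{<m},u)-\abs{R_{<m}}\bigr).
\]
Call $j\in\{0,\dotsc,n-1\}$ \emph{critical} for $(u,R)$ if $j\notin R$ and the maximum is attained at $m=j$.

\smallskip
\emph{There are few critical positions.} Fix $u$, and let $j$ be critical for $(u,R)$. Adding $j$ to $R$ lowers the terms with $m>j$ by one and leaves the other terms unchanged. So $j$ is the \emph{largest} maximizer for $(u,R\cup\{j\})$. Hence the map $(R,j)\mapsto R\cup\{j\}$ is injective on the pairs in which $j$ is critical. The outcome $R$ is $(1-q)/q$ times as likely as the outcome $R\cup\{j\}$. Summing over the pairs, we see that the expected number of critical positions is at most $(1-q)/q$.

\smallskip
\emph{Only critical positions matter.} Appending a symbol $c$ to $u$ increases $V$ by $0$ or $1$. Suppose that it increases $V$, and let $m$ be a maximizer for $(uc,R)$. Then a longest common subsequence of $w_{<m}$ and $uc$ must match the final $c$ to some $w[j]$ with $j<m$. Thus
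\[
 V(u,R)+1\le\LCS(w_{<j},u)+1-\abs{R_{<j+1}}\le V(u,R)+1-\one[j\in R].
\]
Equality must hold throughout, so $j$ is critical for $(u,R)$, and $c=w[j]$.

\smallskip
It follows that appending a uniform random symbol increases $V$ with probability at most $\frac{1-q}{qk}$. As $V=0$ for the empty word, we get $\E V(w',R)\le\frac{1-q}{q}\cdot\frac Nk$. On the other hand, the term $m=n$ gives $\E V(w',R)\ge\E\LCS(w,w')-qn$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:large} assuming an estimate for one round}\label{sec:large}
For large $k$ we replace the two pointers by the $d+1$ particles of \cite{BD}. For $w,w'\sim[k]^\infty$, let
\[
 P_i(t)\eqdef\max\{m:\LCS(w_{<m},w'_{<t})\ge m-i\},\qquad X_i(t)\eqdef P_i(t)-i.
\]
Thus $P_i(t)$ is how far we can get in $w$ with $t$ symbols of $w'$ and $i$ deletions. The vector $X(t)\eqdef(X_0(t),\dotsc,X_d(t))$ has non-decreasing coordinates, and $X(0)=0$. It evolves by the following form of the update rule in \cite[Proposition~6]{BD}.

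\begin{proposition}\label{prop:update}
We have $X_j(t+1)=\max_{i\le j}\bigl(X_i(t)+\one\bigl[w[P_i(t)]=w'[t]\bigr]\bigr)$.
\end{proposition}
\begin{proof}
The inequality $\ge$ is clear, and so is equality when $X_j(t+1)=X_j(t)$. Suppose that $x\eqdef X_j(t+1)>X_j(t)$. A common subsequence of $w_{<x+j}$ and $w'_{<t+1}$ of length $x$ must then match $w'[t]$ to $w[x-1+i]$ for some $0\le i\le j$. Its other symbols show that $X_i(t)\ge x-1$, whereas $X_i(t)\le X_j(t)\le x-1$. So $P_i(t)=x-1+i$, and the $i$th term of the maximum equals~$x$.
\end{proof}

In the next section we prove the following.

\begin{lemma}\label{lem:round}
Let $k$ exceed a suitable absolute constant, and put $d\eqdef\lceil k^{1/3}\rceil$ and $\eta\eqdef k^{-2/13}$. For every real $a\ge1$ there is a bounded stopping time $\tau$ for the process $X$ such that $T\eqdef\E\tau/k$ and $\mu\eqdef\E X_d(\tau)$ satisfy
\[
 \mu\ge T+(1-4\eta)(T/a+ad).
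\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Theorem~\ref{thm:main}, after enlarging $C$ we may assume that Lemma~\ref{lem:round} applies and that $\theta\eqdef1-4\eta\ge1/2$. For $x,y>0$, let
\[
 G(x,y)\eqdef\lim_{n\to\infty}\frac1n\E\LCS(w_{<xn},w'_{<ykn}).
\]
This function is homogeneous and superadditive, hence concave. So there are reals $s,\beta$ such that
\begin{equation}\label{eq:support}
 G(x,y)\le(1-s)x+\beta y\quad\text{for all }x,y>0,\qquad\text{with equality at }(1,1-\veps).
\end{equation}
Since $G\ge0$, we have $s\le1$ and $\beta\ge0$. Since $G(1,1-\veps)=\gamma_{k,\veps}<1$, we also have $s>0$.

Apply Lemma~\ref{lem:round} with $a\eqdef1/(\theta s)$. It gives $\mu>0$, and so $T>0$. In one round we run $X$ until time $\tau$, and then discard the first $P_d(\tau)$ symbols of $w$ and the first $\tau$ symbols of $w'$. We repeat this on the remaining words. By Proposition~\ref{prop:update}, the only remaining symbol that a round may have examined is the first one of $w$. By the symmetry of the alphabet, conditioning on that symbol does not change the law of $X$ in the next round (as in \cite[Section~2]{BD}). So the pairs $(\tau,X_d(\tau))$ from different rounds are independent and identically distributed, and the law of large numbers gives $G(\mu+d,T)\ge\mu$.

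By \eqref{eq:support}, this implies $s\mu\le d+\beta T$. Lemma~\ref{lem:round} says that $s\mu\ge d+(s+\theta^2s^2)T$. Hence $\beta\ge s+\theta^2s^2$, and
\[
 1-\gamma_{k,\veps}=s-(1-\veps)\beta\le\veps s-(1-\veps)\theta^2s^2\le\frac{\veps^2}{4(1-\veps)\theta^2}=\tfrac14\veps^2\bigl(1+O(\eta+\veps)\bigr).\qedhere
\]
\end{proof}

\section{Proof of the estimate for one round}\label{sec:round}
We show that an injection like that of Section~\ref{sec:upper} loses little when $k$ is large. All implied constants in this section are absolute.

\paragraph{Random prices.}
This time we charge for the deletions. Let $a>0$ and $q\eqdef a/(a+1)$. Let $g=(g_1,\dotsc,g_{d+1})$ be independent of the words, with independent coordinates satisfying $\Pr[g_i=r]=(1-q)q^r$ for $r\ge0$. Then $S_i\eqdef g_1+\dotsb+g_i$ has mean $ai$. For an integer vector $x$ with $x_0\le\dotsb\le x_d$, let $J=J(x,g)$ be the set of those $i\in\{0,\dotsc,d\}$ that maximize $x_i-S_i$, and define
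\[
 U(x)\eqdef\E_g\max_{0\le i\le d}(x_i-S_i),\qquad\rho(x)\eqdef\Pr\nolimits_g[d\in J].
\]
Note that $U(0)=0$ and $x_d-ad\le U(x)\le x_d$.

\begin{lemma}\label{lem:ties}
We have $\E_g\abs{J}=1+(1-\rho(x))/a$.
\end{lemma}
\begin{proof}
Map a pair $(g,i)$ with $i\in J(x,g)$ to the vector $g'$ obtained by adding $1$ to $g_{i+1}$. Then $i=\max J(x,g')$, so the map is injective. Conversely, a vector $g'$ with $\max J(x,g')=i$ lies in the image if and only if $g'_{i+1}\ge1$. This is automatic for $i<d$, since then $g'_{i+1}>x_{i+1}-x_i\ge0$. So the image has probability $1-(1-q)\rho(x)$. As the map multiplies probabilities by $q$, this number equals $q\E_g\abs{J}$.
\end{proof}

Since $S_i$ is non-decreasing in $i$, Proposition~\ref{prop:update} shows that reading $w'[t]$ increases $\max_i(X_i-S_i)$ by one if $w'[t]=w[P_i(t)]$ for some $i\in J(X(t),g)$, and leaves it unchanged otherwise. Therefore
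\begin{equation}\label{eq:drift}
 \E\bigl[U(X(t+1))-U(X(t))\bigm|w,w'_{<t}\bigr]=\frac1k\,\E_g\bigl|\{w[P_i(t)]:i\in J(X(t),g)\}\bigr|.
\end{equation}
By Lemma~\ref{lem:ties}, this lies between $1/k$ and $(1+1/a)/k$. In particular,
\begin{equation}\label{eq:front}
 \E X_d(L)\le(1+1/a)L/k+ad\qquad\text{for all }a>0\text{ and all }L.
\end{equation}

\paragraph{Collisions are rare.}
Call a time $t$ a \emph{collision} if two of the symbols $w[P_0(t)],\dotsc,w[P_d(t)]$ are equal. At all other times the set in \eqref{eq:drift} has exactly $\abs{J}$ elements. Bukh and Dong prove a tail bound for the number of collisions \cite[Section~7]{BD}. We need only its mean.

\begin{lemma}\label{lem:collisions}
If $L\ge kd$, then the expected number of collisions $t<L$ is $O\bigl(d^2(L/k)\log k\bigr)$.
\end{lemma}
\begin{proof}
Fix $i<j\le d$. For $m\ge j$, let $\sigma_m$ be the first time at which $P_j\ge m$. For $r\ge0$, let $A_{m,r}$ be the event that $\sigma_m<L$ and that, at time $t=\sigma_m+r$, we have $P_j(t)=m$ and $w[P_i(t)]=w[m]$. We claim that
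\[
 \Pr[A_{m,r}]\le\Pr[\sigma_m<L]\cdot\min\bigl(1/k,(1-1/k)^r\bigr).
\]
For the first bound, note that $A_{m,r}$ forces $P_i(t)<m$. Both $\sigma_m$ and $\min(P_i(t),m)$ are determined by $w_{<m}$ and $w'$, and $w[m]$ is independent of these. For the second bound, note that $A_{m,r}$ forces $w'[\sigma_m],\dotsc,w'[\sigma_m+r-1]$ to differ from $w[m]$. These $r$ symbols are independent and uniform given $w$ and $w'_{<\sigma_m}$.

Splitting at $r=\lceil k\log k\rceil$ shows that the minima sum over $r$ to at most $\log k+2$. Also, $\sum_{m\ge j}\Pr[\sigma_m<L]\le\E X_j(L)+1\le4L/k$, by \eqref{eq:front} with $a=1$. Summing over the pairs $i<j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $L\eqdef\lceil ka^2d/\eta\rceil$. Let $\tau$ be the first time $t<L$ with $\rho(X(t))\ge\eta$, or $L$ if there is no such time. We estimate $\E U(X(\tau))$ from both sides.

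For $t<\tau$, the expected increase \eqref{eq:drift} is at least $\frac1k\bigl(1+\frac{1-\eta}{a}\bigr)$, except at collisions, where it is at least $\frac1k$. By Lemma~\ref{lem:collisions},
\begin{equation}\label{eq:below}
 \E U(X(\tau))\ge T+(1-\eta)\frac Ta-O\Bigl(\frac{d^2L\log k}{ak^2}\Bigr)\ge T+(1-\eta)\frac Ta-\eta ad.
\end{equation}
The last step holds for large $k$, since the error term is $ad\cdot O(k^{-7/39}\log k)$ and $\eta=k^{-6/39}$.

For the other side, let $Z\eqdef\max_{i\le d}\abs{S_i-ai}$. In the expansion of $\E(S_d-ad)^{14}$ in the centered variables $g_i-a$, only terms with at most seven distinct indices survive. Each of them is $O(a^{14})$, as $a\ge1$. Doob's maximal inequality then gives
\[
 \E Z^{14}\le(14/13)^{14}\,\E(S_d-ad)^{14}=O\bigl((a\sqrt d)^{14}\bigr).
\]
Since $a\sqrt d\le k^{-1/78}\eta ad$ and $\eta=k^{-12/78}$, for large $k$ we obtain
\[
 \E Z\le\eta ad\qquad\text{and}\qquad\Pr[Z>\eta ad]=O(k^{-14/78})<\eta.
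\]
So, if $\rho(x)\ge\eta$, then some $g$ satisfies both $d\in J(x,g)$ and $Z\le\eta ad$. This implies that $x_i-ai\le x_d-ad+2\eta ad$ for all $i$, and hence
\[
 U(x)\le\max_i(x_i-ai)+\E Z\le x_d-(1-3\eta)ad.
\]
This applies to $x=X(\tau)$ when $\tau<L$. When $\tau=L$ we use $U(x)\le x_d$ instead. By Markov's inequality, $ad\Pr[\tau=L]\le ad\cdot kT/L\le\eta T/a$. Therefore
\begin{equation}\label{eq:above}
 \E U(X(\tau))\le\mu-(1-3\eta)ad+\eta T/a.
\end{equation}
Comparing \eqref{eq:below} with \eqref{eq:above} gives $\mu\ge T+(1-2\eta)T/a+(1-4\eta)ad$.
\end{proof}

\section{Remarks and open problems}
\begin{itemize}
\item Theorem~\ref{thm:fixed} with $N=n$ and $q=1/\sqrt k$ gives $\gamma_k\le2/\sqrt k-1/k$ for every $k\ge2$. This contains the upper bound in the theorem of Kiwi, Loebl and Matou\v{s}ek \cite{KLM}.

\item Optimizing $a$ in \eqref{eq:front} gives $\E[P_d(L)-P_0(L)]\le2\sqrt{dL/k}+d$. The proof uses only the update rule and the fact that each particle is matched with conditional probability $1/k$. So it applies equally when an adversary chooses the symbols under the particles before each step. A bound of this form was conjectured in \cite[Section~9]{BD}.

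\item We do not know whether the limits $\gamma_k'$ exist. The exponent $2/13$ in Theorem~\ref{thm:large} was chosen to match \cite{BD}, and it would be interesting to know whether $k^{-2/13}$ can be replaced by~$1/k$.
\end{itemize}

\end{document}
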